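# Transcript-based estimators for the direction and strength of arbitrarily weak interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transcripts, the permutations that carry one ordinal pattern into another, yield simple estimators for the strength and the direction of an interaction. In simulations with weak coupling, however, the strength estimator hardly responds and the directionality index can have the wrong sign. We remove both limitations for two classes of systems by forming the patterns from randomly drawn time points. The first class consists of expanding interval maps that are driven with strength $k$ by a stationary process and are subject to dynamical noise of amplitude $\sigma$. At a fixed pattern length, the forward information is at least of order $k^2/(k+\sigma)$ and the backward information is at most of order $k^2\log^2(k+\sigma)$. The direction is thus correct whenever $k+\sigma$ is small, even if the coupling lies far below the noise. The second class consists of Markov systems with Lipschitz transition densities. Here one pattern length serves all coupling strengths, and the probability of inferring the wrong direction from $N$ data points decays exponentially in $Nk^2$, which is optimal.

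> **An estimator for the direction of an interaction is needed most when the interaction is weak. Existing transcript-based estimators can fail in just this regime. We change the way the ordinal patterns are sampled and prove, for chaotic and for stochastic model systems, that the driver is then identified however weak the coupling is.**

## I. Introduction

Which of two observed systems drives the other, and how strongly, is a recurring question in physics, the geosciences, and neuroscience. Transfer entropy [1] gives a model-free answer but is hard to estimate. Ordinal patterns [2] replace amplitudes by a finite alphabet and have led to many practical alternatives [3–5]. Coarse-graining has a price, though: it can create an apparent flow of information against the true direction [6].

Transcripts [7] use the group structure of ordinal patterns, and their mutual information defines a directionality index [8]. This index agrees with the one based on symbolic transfer entropy under additional conditions, chiefly a vanishing coupling complexity [8,9]. Numerically, the agreement improves at long embedding delays, whereas short delays produce a bias [8,10]. Adams, Amigó, and Lehnertz [11] applied transcript-based estimators to model systems and to brain dynamics. They reported two limitations at weak coupling: the Jensen–Shannon divergence of order classes barely reacts, and the directionality index points the wrong way for coupled Hénon maps. Later work has addressed the detection of synchronization [10] and serial dependence in a single series [12]. We know of no result that guarantees the sign of the index.

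Here, we obtain such guarantees. We keep the formula for the index and replace delay vectors by values taken at randomly drawn times. Rank patterns of independent samples are classical in independence testing [13,14] and in the theory of permutons, where their entropy has been studied [15]. Forbidden patterns are a known signature of determinism [16], and missing joint patterns have been used as a directionality index (see Ref. [5]). Our contribution is a set of bounds on the forward and backward information that stay effective as the coupling tends to zero, at a fixed pattern length. All results are analytical, and the proofs are given in the appendices.

## II. Methods

Let $(X_t,Y_t)_{t\in\mathbb Z}$ be a stationary pair of real-valued processes whose marginal distributions have no atoms. Logarithms are natural. The letters $c,C$ denote positive constants and $\gamma$ denotes a constant in $(0,1)$. They may change from line to line but never depend on the coupling strength or the noise amplitude.

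### A. Ordinal patterns and transcripts from randomly drawn times

The ordinal pattern of $(v_1,\dots,v_d)$ is the permutation $\mu\in S_d$ with $v_{\mu_1}<\dots<v_{\mu_d}$. The transcript $\tau^{(\mu,\nu)}$ from $\mu$ to $\nu$ is defined by $\mu_{\tau_i}=\nu_i$, and $\mathcal I$ denotes the unit symbol. A transcript does not change when the entries of both vectors are relabeled in the same way.

Given times $t_1,\dots,t_d$, let $\alpha,\alpha^*,\beta,\beta^*$ be the patterns of

$$(X_{t_i})_{i\le d},\qquad (X_{t_i+1})_{i\le d},\qquad (Y_{t_i})_{i\le d},\qquad (Y_{t_i+1})_{i\le d}. \tag{1}$$

The *delay embedding* used in Ref. [11] takes $t_i=t+(i-1)m$. In the *random embedding*, $t_1,\dots,t_d$ are distinct times drawn uniformly from the recording. The same times are used for all four patterns, so the dependence between the systems and between successive time steps is kept. For a recording of length $N$ we make $N$ independent draws, so the cost is that of the delay embedding.

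The corresponding population quantities are obtained by taking the $d$ entries in Eq. (1) from $d$ independent copies of the process. For an ergodic pair, the pattern frequencies converge almost surely to these probabilities. Indeed, the empirical distribution of blocks and its $d$-fold product converge weakly, patterns are locally constant away from ties, and Hoeffding's inequality controls the $N$ draws. Unless stated otherwise, we use the random embedding.

### B. Estimators for direction and strength of an interaction

Following Refs. [8,11], we set

$$I_{X\to Y}=I\big(\tau^{(\beta,\beta^*)};\tau^{(\alpha,\beta)}\big),\qquad I_{Y\to X}=I\big(\tau^{(\alpha,\alpha^*)};\tau^{(\beta,\alpha)}\big). \tag{2}$$

Their difference is the directionality index, and we use their sum as an estimator of strength:

$$T=I_{X\to Y}-I_{Y\to X},\qquad \Sigma=I_{X\to Y}+I_{Y\to X}. \tag{3}$$

For systems with a memory of $r$ steps, let $\boldsymbol\alpha$ and $\boldsymbol\beta$ list the patterns of $X$ and $Y$ at the times $t_i-n$, for $n=0,\dots,r-1$. Let $\tau^{(\beta,\boldsymbol\alpha)}$ list the transcripts from $\beta$ to the members of $\boldsymbol\alpha$. We then set

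$$I_{X\to Y}=I\big(\tau^{(\beta,\beta^*)};\tau^{(\beta,\boldsymbol\alpha)}\,\big|\,\tau^{(\beta,\boldsymbol\beta)}\big)$$

and define $I_{Y\to X}$ symmetrically. For $r=1$ this is Eq. (2).

Relabeling the $d$ copies preserves their joint law and all transcripts, and it can turn $\beta$ into any other pattern. Hence $\beta$ is uniform and independent of the collection of all transcripts. Given $\beta$, patterns and transcripts determine each other. Therefore

$$I_{X\to Y}=I(\beta^*;\boldsymbol\alpha\mid\boldsymbol\beta)=I(\boldsymbol\alpha;\boldsymbol\beta,\beta^*)-I(\boldsymbol\alpha;\boldsymbol\beta). \tag{4}$$

The dimensional reduction of Refs. [8,9] thus holds without further conditions. In particular, $T=\Sigma=0$ for independent systems, however different their dynamics are. Equation (4) does not settle the sign of $T$ for coupled systems, since both terms of $T$ are then positive in general.

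## III. Application to coupled model systems

### A. Driven chaotic maps

Consider the unidirectionally driven map

$$Y_{t+1}=(1-k-\sigma)\,g(Y_t)+k\,h(X_t)+\sigma\eta_t \tag{5}$$

with coupling strength $k>0$ and noise amplitude $\sigma\ge0$. We make the following assumptions.

* The driver $X$ is any stationary process with a continuous marginal distribution function $F$. It may be deterministic or random, and it need not be Markovian or mixing.
* The coupling function $h:\mathbb R\to[0,1]$ is measurable, and $h(X_t)$ is not almost surely constant.
* The $\eta_t\in[0,1]$ are independent of each other and of $X$. They share a density of bounded variation.
* The map $g:[0,1]\to[0,1]$ has $\ell$ laps (intervals of monotonicity). On each lap it is $C^2$ up to the endpoints, with $|g'|\ge\lambda>2$. It is mixing with respect to an invariant density $\rho$ that is positive almost everywhere.

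An example is $g(y)=\lambda y \bmod 1$ with any real $\lambda>2$. The response is started in the remote past from a uniformly distributed initial value that is independent of $X$ and $\eta$. For small $k+\sigma$ this defines a stationary regime (Appendix A).

**Theorem 1.** *Let $r=1$ and $d\ge2\ell+1$, and suppose that*

$$\operatorname{Cov}\big(h(X_t),F(X_t)^n\big)\ne0\quad\text{for some } 1\le n<d. \tag{6}$$

*Then there are $\varepsilon_0,c,C>0$ such that, for all $k>0$ and $\sigma\ge0$ with $k+\sigma\le\varepsilon_0$,*

$$I_{X\to Y}\ge T\ge c\,\frac{k^2}{k+\sigma},\qquad I_{Y\to X}\le C\,k^2\log^2(k+\sigma). \tag{7}$$

*Condition (6) is not needed in the range $\sigma\le k$. For $\sigma=0$, both $T$ and $\Sigma$ equal $c_0k+o(k)$ as $k\to0$, with $c_0>0$ given by Eq. (B7).*

The proof is in Appendix B. Condition (6) holds for every monotone $h$. It holds for every $h$ once $d$ is large enough, because polynomials are dense. For $g(y)=3y\bmod1$, the requirement $d\ge 2\ell+1$ can be relaxed to $d\ge5$.

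The mechanism is as follows. Without coupling and noise, some transcripts $\tau^{(\beta,\beta^*)}$ are forbidden. They appear when two of the $d$ sampled states have nearly equal images and the perturbation reverses their order. Such events are rare, but each is informative about the driver. The backward information arises only from the small change in the distribution of the response. It is a fraction $O\big((k+\sigma)\log^2(k+\sigma)\big)$ of the forward information, whatever the ratio of coupling to noise.

Within the same class, the delay embedding provably has both limitations reported in Ref. [11]. Let $D^C_{\rm JS}$ be the strength estimator used there. It is the Jensen–Shannon divergence between the distribution of the order of $\tau^{(\alpha,\beta)}$ and the distribution this order would have if $\alpha$ and $\beta$ were independent.

**Proposition 1.** *Let $X$ be a sequence of independent, identically distributed variables, let $\sigma=0$, and use the delay embedding.*

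*(a) For all $d$ and $m$, $D^C_{\rm JS}=O(k^2\log^2k)$ as $k\to0$.*

*(b) For $g(y)=3y\bmod 1$, $m=1$, and every $d\ge5$, the index $T$ tends to a strictly negative limit as $k\to0$.*

The proof is in Appendix C. In the example of part (b), the delay embedding gives the wrong direction for all sufficiently weak couplings. The random embedding with the same $d$ gives the right direction, and $\Sigma$ responds linearly to $k$.

### B. Stochastic systems with memory

We now turn to strong noise, which leaves no pattern forbidden, and we allow coupling in both directions. Let $(X_t,Y_t)\in[0,1]^2$ be a stationary Markov process of order $r$, and let $\mathbf X$ and $\mathbf Y$ collect the last $r$ values. Given the past, $X_{t+1}$ and $Y_{t+1}$ are independent, with densities $p(\cdot|\mathbf x,\mathbf y)$ and $q(\cdot|\mathbf x,\mathbf y)$. Let $p_0(\cdot|\mathbf x)$ and $q_0(\cdot|\mathbf y)$ be the transition densities of two uncoupled systems.

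Write $\|\cdot\|$ for the supremum norm plus the Lipschitz constant in all arguments. We assume that all four densities are at least $1/M$ and have norm at most $M$, and that

$$\|p-p_0\|\le Mk,\qquad \|q-q_0\|\le Mk,\qquad 0<k\le1. \tag{8}$$

The transfer entropy is $\mathrm{TE}_{X\to Y}=I(Y_{t+1};\mathbf X\mid\mathbf Y)$.

**Theorem 2.** *There is a constant $C_*$, depending only on $M$ and $r$, such that for all $d\ge2$ and all $k\in(0,1]$*

$$\big|I_{X\to Y}-d\,\mathrm{TE}_{X\to Y}\big|\le C_*k^2,\qquad \big|I_{Y\to X}-d\,\mathrm{TE}_{Y\to X}\big|\le C_*k^2. \tag{9}$$

The proof is in Appendix D. For finite-alphabet Markov processes, the symbolic and the ordinary transfer entropy rates are known to agree in the limit of long patterns [17]. A limit alone leaves open that the required pattern length diverges as $k\to0$. The factor $k^2$ in Eq. (9) excludes this. Suppose that $X$ drives $Y$ in the sense that

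$$p=p_0,\qquad \mathrm{TE}_{X\to Y}\ge\zeta k^2 \tag{10}$$

for some $\zeta>0$. Then $\mathrm{TE}_{Y\to X}=0$, and

$$T\ge(d\zeta-2C_*)\,k^2>0\qquad\text{for every } d>2C_*/\zeta\text{ and all }k\in(0,1]. \tag{11}$$

The inequality in Eq. (10) holds, for instance, if $q=q_0+ku$ with a fixed function $u$ that is not constant in $\mathbf x$ (Appendix D). For bidirectional coupling, $T/d$ and $\Sigma/d$ reproduce the net and the total transfer entropy up to $2C_*k^2/d$.

## IV. Characterizing weak interactions from finite recordings

Let $\hat T$ be the index computed from the transcript frequencies of a recording of length $N\ge d+r$, as described in Sec. II A.

**Theorem 3.** *Assume the setting of Theorem 2 and Eq. (10), and fix $d>2C_*/\zeta$. There are constants $c_1,C_1,C_2>0$, depending only on $M,r,\zeta,d$, such that*

$$\Pr(\hat T\le0)\le C_1e^{-c_1Nk^2}. \tag{12}$$

*Conversely, let $p_0=q_0$. Every rule for deciding between the system and its mirror image, in which $X$ and $Y$ are exchanged, errs with probability at least $\frac14e^{-C_2Nk^2}$ for one of the two.*

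The proof is in Appendix E. A recording of length proportional to $k^{-2}\log(1/\delta)$ thus suffices for a small error probability $\delta$. In general, no method can do with less, up to a constant factor, even if it uses the amplitudes and knows both candidate models.

## V. Conclusions

We studied transcript-based estimators for which the ordinal patterns are formed from randomly drawn times. The directionality index then vanishes for independent systems and always equals the corresponding net symbolic transfer entropy. For driven expanding maps and for Markov systems with Lipschitz transition densities, it has the correct sign at arbitrarily weak coupling, with a pattern length that does not depend on the coupling. For these classes, the results remove the two weak-coupling limitations found in Ref. [11].

Several restrictions remain. Theorem 1 admits Hénon maps or Rössler oscillators as drivers but not as responses. It covers neither responses with critical points nor observational noise, and we have no finite-sample bound for it. The constants are not optimized, and those in Theorem 3 may grow rapidly with $d$. Since $\beta$ is independent of the transcripts, the coupling complexity vanishes under the random embedding and must still be computed from delay vectors. The performance on empirical data has yet to be examined.

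## Appendix A: Densities of the driven map

Put $\varepsilon=k+\sigma$ and assume that it is small. For a function $f$ that vanishes outside $[0,1]$, let $V(f)$ be its total variation on $\mathbb R$, so that $\|f\|_1\le\|f\|_\infty\le V(f)$. The transfer operator $\mathcal L$ of $g$ satisfies the Lasota–Yorke inequality [18] and has a spectral gap [19]:

$$V(\mathcal Lf)\le\tfrac2\lambda V(f)+C\|f\|_1,\qquad V(\mathcal L^nf)\le C\gamma^nV(f)\ \text{ if }\textstyle\int f=0. \tag{A1}$$

We adapt the standard stability argument for such maps [20]. If $h(X_t)=u$, densities evolve under $\mathcal P_u=\mathcal A_u\mathcal L$, where

$$\mathcal A_uf(y)=\frac1{1-\varepsilon}\,\mathbb E_\eta\, f\Big(\frac{y-ku-\sigma\eta}{1-\varepsilon}\Big).$$

The operator $\mathcal A_u$ does not increase $\|\cdot\|_1$, and it increases $V$ at most by the factor $1/(1-\varepsilon)$. It averages affine changes of variable that move no point of $[0,1]$ by more than $\varepsilon$, so $\|\mathcal A_uf-f\|_1\le2\varepsilon V(f)$. For any product $\mathcal M_n=\mathcal P_{u_1}\cdots\mathcal P_{u_n}$, iteration and telescoping give

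$$V(\mathcal M_nf)\le\gamma^nV(f)+C\|f\|_1,\qquad\|\mathcal M_nf-\mathcal L^nf\|_1\le Cn\varepsilon V(f).$$

For $\int f=0$, these bounds and Eq. (A1) imply $V(\mathcal M_{2n}f)\le C(\gamma^n+n\varepsilon)V(f)$. The factor is below $1/2$ if we first fix $n$ large and then take $\varepsilon$ small. Hence

$$V(\mathcal M_nf)\le C\gamma^nV(f)\quad\text{for all }n,\text{ if }\textstyle\int f=0. \tag{A2}$$

For a path $\omega$ of the driver, put $u_n=h(X_{-n})$. By Eq. (A2), $\mathcal M_nf$ has the same limit $\rho_\omega$ for all probability densities $f$ of bounded variation, and $V(\rho_\omega)\le C$. This limit is the conditional density of $Y_0$ given $\omega$. Let $\bar\rho$ be the limit when all $u_n$ are zero.

Since $\mathcal A_uf$ is a translate of $\mathcal A_0f$ by at most $k$,

$$\|(\mathcal A_u-\mathcal A_0)f\|_1\le CkV(f),\qquad V\big((\mathcal A_u-\mathcal A_0)f\big)\le C\frac k\varepsilon V(f).$$

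For $k\ge\sigma$ the second bound is the triangle inequality. For $k<\sigma$ it holds because $\mathcal A_0 f$ is a convolution with the density of $\sigma\eta$, and a shift by at most $k$ changes that density by at most $Ck/\sigma$ in $L^1$.

Now write $\rho_\omega-\bar\rho=\sum_{n\ge0}\mathcal M_n(\mathcal P_{u_{n+1}}-\mathcal P_0)\bar\rho$. The $n$th term has $L^1$ norm at most $Ck\min(1,\gamma^n/\varepsilon)$. Similarly, the $n$th term of $\bar\rho-\rho=\sum_{n\ge 0}\mathcal P_0^n(\mathcal P_0-\mathcal L)\rho$ has $L^1$ norm at most $C\min(\varepsilon,\gamma^n)$. Summation gives, uniformly in $\omega$,

$$\|\rho_\omega-\bar\rho\|_1\le Ck|\log\varepsilon|,\qquad\|\bar\rho-\rho\|_1\le C\varepsilon|\log\varepsilon|,\qquad\rho_\omega,\bar\rho,\rho\le C. \tag{A3}$$

## Appendix B: Proof of Theorem 1

Let $\omega_1,\dots,\omega_d$ be the driver paths of the $d$ copies. Given these paths, the states $y_1,\dots,y_d$ of the response at time $0$ are independent with densities $\rho_{\omega_i}$. Let $x_i$ and $\eta_i$ be the driver value and the noise of copy $i$ at time $0$, and put

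$$\theta=\frac k\varepsilon,\qquad\kappa=\frac{\varepsilon}{1-\varepsilon},\qquad K_i=\theta h(x_i)+(1-\theta)\eta_i,\qquad z_i=g(y_i).$$

Then $\beta^*$ is the pattern of $z+\delta$, where $\delta_i=\kappa K_i\in[0,\kappa]$. The symbol $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in $\theta$ and in the paths. We use the standard bounds on the Kullback–Leibler divergence [21],

$$2\max_\mu|P(\mu)-P'(\mu)|^2\le E_{\rm KL}(P\|P')\le\sum_\mu\frac{(P(\mu)-P'(\mu))^2}{P'(\mu)}. \tag{B1}$$

### 1. Backward information

If all $y_i$ had density $\bar\rho$, the pattern $\beta$ would be uniform. By Eq. (A3), its conditional probabilities given the paths are therefore $1/d!+O(k|\log\varepsilon|)$. Since $\alpha$ and $\alpha^*$ are functions of the paths, Eqs. (4) and (B1) give

$$I_{Y\to X}+I(\alpha;\beta)=I(\beta;\alpha,\alpha^*)\le I(\beta;\omega_1,\dots,\omega_d)\le Ck^2\log^2\varepsilon. \tag{B2}$$

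This is the upper bound in Eq. (7). It also shows that $T$ and $\Sigma$ differ from $J=I(\alpha;\beta,\beta^*)$ by $O(k^2\log^2\varepsilon)=o(k^2/\varepsilon)$. It remains to estimate $J$.

### 2. Probability of a forbidden pair

Call a pair of patterns $b=(\nu,\nu^*)$ *allowed* if there are points in the interiors of the laps that have pattern $\nu$ and whose images under $g$ are distinct and have pattern $\nu^*$. Otherwise call it *forbidden*. Fix a forbidden $b$. After relabeling the copies, we may assume $\nu^*=\mathcal I$.

Let $\Gamma(y,\delta)$ be the indicator that $y$ and $z+\delta$ have the patterns $b$. Call two indices *close* if $|z_i-z_j|\le\kappa$. Only close indices can change their order under the shift $\delta$, so $\Gamma$ vanishes almost everywhere unless two indices are close. If $y_i$ has a density bounded by $C$, then $z_i$ falls into a given interval of length $s$ with probability $O(s)$.

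The probability of $(\beta,\beta^*)=b$ given the paths is $Q=\mathbb E_\eta\int\Gamma(y,\delta)\prod_i\rho_{\omega_i}(y_i)\,dy$. We replace the factors by $\bar\rho$ one at a time. When factor $i$ is replaced, any close pair contains an index other than $i$, and integrating over that variable first gives $O(\kappa)$. By Eq. (A3),

$$Q=\mathbb E_\eta G(\delta)+O(\varepsilon k|\log\varepsilon|),\qquad G(\delta)=\int\Gamma(y,\delta)\prod_i\bar\rho(y_i)\,dy. \tag{B3}$$

For a lap $a$, let $\varphi_a=(\rho/|g'|)\circ(g|_a)^{-1}$ on the image of the lap, and let $\varphi_a=0$ elsewhere. The order of the $y_i$ is determined by their laps $\mathbf a=(a_1,\dots,a_d)$ and by the order of the $z_i$. Let $\mathcal S_j$ be the set of those $\mathbf a$ for which $y$ has pattern $\nu$ when

$$z_1<\dots<z_{j-1}<z_{j+1}<z_j<z_{j+2}<\dots<z_d.$$

For $1\le j<d$, define

$$w_j=\sum_{\mathbf a\in\mathcal S_j}\ \int_{z_1<\dots<z_j=z_{j+1}<\dots<z_d}\ \prod_{i=1}^d\varphi_{a_i}(z_i)\prod_{i\ne j}dz_i\ \ge0. \tag{B4}$$

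We claim that, on $[0,\kappa]^d$,

$$G(\delta)=\sum_{j=1}^{d-1}w_j(\delta_{j+1}-\delta_j)_++G_1(\delta), \tag{B5}$$

where $G_1(0)=0$ and $G_1$ has Lipschitz constant $o(1)$.

First consider configurations with exactly one close pair. This pair is adjacent in the order of the $z_i$, and $\Gamma=1$ requires that the shift reverses it. It is thus of the form $(j,j+1)$, with $\mathbf a\in\mathcal S_j$ and $0<z_j-z_{j+1}<\delta_{j+1}-\delta_j$. These configurations contribute

$$\sum_j\int_0^{(\delta_{j+1}-\delta_j)_+}\bar w_j(s)\,ds.$$

Here $\bar w_j(s)$ is the expression (B4) with $\bar\rho$ in place of $\rho$, with $z_j=z_{j+1}+s$, and with all other close pairs excluded. The factors are bounded, $\bar\rho\to\rho$ in $L^1$, translations are continuous in $L^1$, and the excluded set has measure $O(\kappa)$. Hence $\bar w_j(s)=w_j+o(1)$ uniformly for $0<s<\kappa$.

Next consider configurations with at least two close pairs. If $\Gamma(y,\delta)\ne\Gamma(y,\delta')$, then some difference $z_i-z_j$ lies in a prescribed interval of length at most $2\|\delta-\delta'\|_\infty$. In addition, some close pair contains an index outside $\{i,j\}$. This has probability $O(\kappa\|\delta-\delta'\|_\infty)$, so the contribution has Lipschitz constant $O(\kappa)$. Since $G(0)=0$, Eq. (B5) follows.

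Replacing every $h(x_i)$ by zero changes $\delta$ by $O(k)$. Hence $\mathbb E_\eta G_1(\delta)$ differs by $o(k)$ from a number of size $o(\varepsilon)$ that does not depend on the paths. Put $W_b=\sum_jw_j(K_{j+1}-K_j)_+$. Let $P(b)$ be the probability of $(\beta,\beta^*)=b$, and let $P(b,\mu)$ be the probability that also $\alpha=\mu$. Then

$$\begin{aligned}P(b,\mu)&=\kappa\,\mathbb E\big[W_b\mathbf 1_{\alpha=\mu}\big]+o(\varepsilon),\\ \Delta(b,\mu):=P(b,\mu)-\frac{P(b)}{d!}&=\operatorname{Cov}(Q,\mathbf 1_{\alpha=\mu})=\kappa\operatorname{Cov}(W_b,\mathbf 1_{\alpha=\mu})+o(k).\end{aligned} \tag{B6}$$

### 3. A forbidden pair with a positive weight

Up to relabeling, a pair $b$ is described by a *word*: the ranks of the images, read in the order of increasing $y$. Deleting entries from an allowed word leaves an allowed word. Every allowed word splits into at most $\ell$ monotone blocks of consecutive entries. The word

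$$2,\,1,\,4,\,3,\,\dots,\,2\ell,\,2\ell-1,\,2\ell+1$$

has no monotone block of length three, so it is forbidden.

To *double* an entry means to replace it by two entries that are adjacent in position and in value, in either order. The word above arises from the allowed word $1$ by repeated doubling: first build $1,2,\dots,\ell+1$, and then turn each of the first $\ell$ entries into a descending pair. At some step, an allowed word of length at most $2\ell$ therefore becomes forbidden.

Realize this allowed word by points, and add generic points until there are $d-1$. Doubling the same point in the same way gives a forbidden pair $b$ of length $d$. We label it so that $\nu^*=\mathcal I$, which gives the two new entries labels $j$ and $j+1$. Two actual points placed next to the doubled point realize one of the two possible orders. This cannot be the order in $b$, so it is the one with $z_j$ and $z_{j+1}$ exchanged. The laps of the configuration thus belong to $\mathcal S_j$. Since $\rho>0$ almost everywhere, $w_j>0$.

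For $g(y)=3y\bmod1$, one may start from the allowed word $3,2,1$ and the forbidden word $4,3,2,1$. The rest of the proof needs only $d\ge5$. This is implied by $d\ge2\ell+1$, because $\lambda>2$ forces $\ell\ge3$.

### 4. The forbidden pair is informative about the driver

Fix $b$ and $j$ with $w_j>0$, and put $D(\theta)=\max_\mu|\operatorname{Cov}(W_b,\mathbf 1_{\alpha=\mu})|$. This function is continuous. We show that $D(\theta)>0$ for $0<\theta\le1$.

Let $R_i$ be the rank of $x_i$, and let $K_{[n]}$ be the value of $K$ in the copy of rank $n$. By exchangeability, the vector of the $K_{[n]}$ is independent of the ranks. With $e(n)=\mathbb EK_{[n]}$ and $s(n,n')=\mathbb E|K_{[n]}-K_{[n']}|$, we get

$$2\,\mathbb E[W_b\mid\alpha]=\sum_iw_i\big[s(R_i,R_{i+1})+e(R_{i+1})-e(R_i)\big].$$

Suppose that $D(\theta)=0$, so that this expression is constant. Choose two further indices $j',j''$ such that $j'$ is not adjacent to $j+1$ and $j''$ is not adjacent to $j$. One may take $(j',j'')=(j-1,j+2)$ for $1<j<d-1$, $(4,3)$ for $j=1$, and $(d-2,d-3)$ for $j=d-1$.

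Take the mixed second difference under the two exchanges $R_j\leftrightarrow R_{j'}$ and $R_{j+1}\leftrightarrow R_{j''}$. Only terms that link $\{j,j'\}$ with $\{j+1,j''\}$ survive, and we obtain

$$(w_j+w')\big[s(R_j,R_{j+1})+s(R_{j'},R_{j''})-s(R_j,R_{j''})-s(R_{j'},R_{j+1})\big]=0.$$

Here $w'\ge0$ is the weight of the pair $\{j',j''\}$ if these indices are adjacent, and zero otherwise. The bracket thus vanishes for any four distinct ranks. Equivalently, $\mathbb E[Z\mid\alpha]=0$ for

$$Z=|K_1-K_2|+|K_3-K_4|-|K_1-K_4|-|K_3-K_2|.$$

Let $U_i=F(x_i)$. The event that $U_5$ lies between $U_1$ and $U_2$ is determined by $\alpha$, so $\mathbb E\big[Z\,|U_1-U_2|\big]=0$. This expectation is a squared distance covariance [14,22]. Explicitly, with $A_i=\mathbf 1_{U_i\le u}$ and $B_i=\mathbf 1_{K_i\le v}$,

$$|U_1-U_2|=\int_0^1(A_1-A_2)^2\,du,\qquad Z=-2\int_0^1(B_1-B_3)(B_2-B_4)\,dv,$$

and therefore

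$$0=\mathbb E\big[Z\,|U_1-U_2|\big]=4\iint\operatorname{Cov}(A_1,B_1)^2\,du\,dv.$$

So $U_1$ and $K_1$ are independent. This contradicts $\mathbb E[K_1\mid U_1]=\theta h(x_1)+\text{const}$. Hence $D>0$ on $(0,1]$, and in particular $D(\theta)\ge c\theta$ for $\theta\ge1/2$, which is the range $\sigma\le k$.

For $\theta\to0$ we use Eq. (6). The differences $\eta_{i+1}-\eta_i$ are symmetric, almost surely nonzero, and independent of the driver. Dominated convergence gives

$$\frac{\operatorname{Cov}(W_b,\mathbf 1_{\alpha=\mu})}{\theta}\longrightarrow\frac12\operatorname{Cov}\Big(\sum_{i=1}^d(w_{i-1}-w_i)\,\bar h(R_i),\ \mathbf 1_{\alpha=\mu}\Big),$$

where $w_0=w_d=0$ and $\bar h(n)$ is the mean of $h$ at the $n$th smallest of the $x_i$. The coefficients $w_{i-1}-w_i$ sum to zero and are not all zero, so they are not all equal. The densities of the $d$ uniform order statistics span the polynomials of degree below $d$, so by Eq. (6) the $\bar h(n)$ are not all equal either. A suitable exchange of two ranks therefore changes the sum. Thus $D(\theta)/\theta$ has a positive limit, and $D(\theta)\ge c\theta$ on all of $(0,1]$.

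### 5. Forward information

We have $J=\sum_bP(b)\,E_{\rm KL}\big(P(\alpha=\cdot\mid b)\,\|\,\text{uniform}\big)$. For the pair $b$ of step 3, Eq. (B6) gives $P(b)\le C\varepsilon$ and $\max_\mu|\Delta(b,\mu)|\ge c\kappa\theta-o(k)\ge ck/2$. By Eq. (B1),

$$J\ge\frac{2\max_\mu\Delta(b,\mu)^2}{P(b)}\ge c\,\frac{k^2}{\varepsilon}.$$

Together with step 1, this proves Eq. (7).

Finally let $\sigma=0$. For an allowed $b$, the conditional probability given the paths is within $O(k|\log k|)$ of its positive value at $k=0$. This follows from Eq. (A3), because close pairs have probability $O(k)$. By Eq. (B1), allowed pairs contribute $O(k^2\log^2k)$ to $J$. The contribution of a forbidden pair is continuous and homogeneous of degree one in the numbers $P(b,\mu)$. With $\Omega_b(\mu)=\mathbb E[W_b\mathbf 1_{\alpha=\mu}]$ at $\theta=1$, Eq. (B6) gives $J=c_0k+o(k)$, where

$$c_0=d!\sum_{b=(\nu,\mathcal I)\text{ forbidden}}\ \sum_{\mu:\,\Omega_b(\mu)>0}\Omega_b(\mu)\log\frac{d!\,\Omega_b(\mu)}{\sum_{\mu'}\Omega_b(\mu')}. \tag{B7}$$

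The prefactor counts the relabelings. Equation (7) shows that $c_0>0$. ∎

## Appendix C: Proof of Proposition 1

Over a fixed number of steps, $|Y_t-g^t(Y_0)|\le Ck$ unless some iterate $g^t(Y_0)$ comes within $Ck$ of the endpoint of a lap. The perturbed and unperturbed orbits then have the same patterns unless two iterates are within $2Ck$ of each other. Both exceptional sets of $Y_0$ have measure $O(k)$, because $g^t$ and $g^t-g^{t'}$ ($t\neq t'$) are piecewise $C^1$ with slopes of modulus at least one. By Eq. (A3), the law of $(\beta,\beta^*)$ given the driver path is therefore within $O(k|\log k|)$ of its law for the uncoupled map.

(a) The pattern $\alpha$ is uniform. If it were independent of $\beta$, the transcript $\tau^{(\alpha,\beta)}$ would be uniform too. Its actual probabilities are thus $1/d!+O(k|\log k|)$. The Jensen–Shannon divergence is at most half the Kullback–Leibler divergence, and grouping into order classes does not increase it. Equation (B1) gives the claim.

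(b) By continuity, it suffices to compute $T$ for independent $X$ and $Y$. Then $\tau^{(\alpha,\beta)}$ is uniform and independent of $(\beta,\beta^*)$, so $I_{X\to Y}=0$. The event $\tau^{(\alpha,\alpha^*)}=\mathcal I$ means that $d+1$ successive values of $X$ are monotone. Given this event, $\alpha$ is increasing or decreasing with probability $1/2$ each. The value $Y_0$ is uniform on $[0,1]$, and $\beta$ is increasing for $Y_0<3^{1-d}$ and decreasing for $Y_0>1-3^{1-d}$. Hence, for $d\ge5$,

$$\Pr\big(\tau^{(\beta,\alpha)}=\mathcal I\ \big|\ \tau^{(\alpha,\alpha^*)}=\mathcal I\big)\ge3^{1-d}>\frac1{d!}=\Pr\big(\tau^{(\beta,\alpha)}=\mathcal I\big).$$

Thus $I_{Y\to X}>0$ and $T<0$. ∎

## Appendix D: Proof of Theorem 2

### 1. Information lost by ranking

Let the random vectors $A$ and $B$ have a positive, continuous joint density on a unit cube. Let $F_A$ apply the marginal distribution functions of $A$ componentwise. Suppose that

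$$E_{\rm KL}(P_{B|A=a}\,\|\,P_{B|A=a'})\le L\,|F_A(a)-F_A(a')|^2 \tag{D1}$$

for all $a,a'$, and likewise with $A$ and $B$ exchanged. Let $(\mathbb A,\mathbb B)$ consist of $d$ independent copies $(A^i,B^i)$, and let $R_A$ and $R_B$ list the ordinal patterns of their components. We claim that

$$0\le d\,I(A;B)-I(R_A;R_B)\le\frac L6(\dim A+\dim B). \tag{D2}$$

By the chain rule, the difference equals $I(\mathbb A;\mathbb B\mid R_A)+I(R_A;\mathbb B\mid R_B)$. It is thus nonnegative and at most $I(\mathbb A;\mathbb B\mid R_A)+I(\mathbb A;\mathbb B\mid R_B)$.

Define $\hat A^i$ by requiring that $F_A(\hat A^i)$ is the vector of ranks of copy $i$, divided by $d+1$. Then $\prod_iP_{B|A=\hat A^i}$ depends on $R_A$ only. Using it in place of the true law of $\mathbb B$ given $R_A$ can only increase the mean divergence, so

$$I(\mathbb A;\mathbb B\mid R_A)\le\sum_i\mathbb E\,E_{\rm KL}(P_{B|A=A^i}\,\|\,P_{B|A=\hat A^i})\le L\dim A\sum_{n=1}^d\operatorname{Var}U_{(n)}.$$

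Here $U_{(n)}$ is the $n$th uniform order statistic, whose mean is $n/(d+1)$. The variances add up to $d/(6(d+1))<1/6$. The second term is bounded in the same way, which proves Eq. (D2).

### 2. Application to the Markov system

The $r$-step transition density $\Pi$ of $(\mathbf X,\mathbf Y)$ is a product of $2r$ factors $p$ and $q$. Hence $\Pi\ge M^{-2r}$, $\|\Pi\|\le C$, and $\|\Pi-\Pi_0\|\le Ck$, where the index $0$ refers to the uncoupled system. The stationary densities $\pi$ and $\pi_0$ are then at least $M^{-2r}$ and have norm at most $C$. They satisfy

$$\pi-\pi_0=\pi(\Pi-\Pi_0)+(\pi-\pi_0)\Pi_0.$$

The kernel $\Pi_0$ contracts functions with zero integral by the factor $1-M^{-2r}$ in $L^1$. This gives $\|\pi-\pi_0\|_1\le Ck$. Inserting this bound into the right-hand side gives $\|\pi-\pi_0\|\le Ck$.

Take $A=\mathbf X$, and take $B=\mathbf Y$ or $B=(\mathbf Y,Y_{t+1})$. The joint density is $\pi$ or $\pi q$. Since $\pi_0$ and $\pi_0q_0$ factorize, it has the form $f_1(a)f_2(b)e^{\psi(a,b)}$ with $\|\psi\|\le Ck$. The log-likelihood ratio of $P_{B|A=a}$ and $P_{B|A=a'}$ therefore varies by at most $Ck|a-a'|$ as a function of $b$. By Hoeffding's lemma [23], the divergence is at most one eighth of the square of this range. The marginal densities are bounded below, so $|a-a'|\le C|F_A(a)-F_A(a')|$. Thus Eq. (D1) and its counterpart hold with $L=Ck^2$.

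Subtracting Eq. (D2) for the two choices of $B$ and using Eq. (4) gives the first bound in Eq. (9). The second follows by symmetry. ∎

To verify the example given for Eq. (10), let $\bar q(\cdot|\mathbf y)$ be the density of $Y_{t+1}$ given $\mathbf Y=\mathbf y$. Pinsker's inequality, the lower bound on $\pi$, and the triangle inequality give

$$\mathrm{TE}_{X\to Y}\ge\tfrac12\,\mathbb E\|q(\cdot|\mathbf X,\mathbf Y)-\bar q(\cdot|\mathbf Y)\|_1^2\ge c\iiint\|q(\cdot|\mathbf x,\mathbf y)-q(\cdot|\mathbf x',\mathbf y)\|_1^2\,d\mathbf x\,d\mathbf x'\,d\mathbf y.$$

For $q=q_0+ku$, the right-hand side is a positive multiple of $k^2$.

## Appendix E: Proof of Theorem 3

Let $P$ be the joint law of the transcripts from $\beta$ to all other patterns, let $P_0$ be its uncoupled counterpart, and let $\hat P$ be its estimate. Distances are taken in the maximum norm. By Appendix D, all entries of $P$ and $P_0$ are at least some $c'>0$, and $|P-P_0|\le Ck$.

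Write $T=\Phi(P)$. The function $\Phi$ has bounded second derivatives on the convex set of distributions with entries at least $c'/2$. It is the difference of two smooth nonnegative functions that vanish at $P_0$, so its gradient vanishes there. For small $\xi$, the bound $|\hat P-P|\le\xi k$ thus implies $|\hat T-T|\le C\xi k^2$. By Eq. (11), we can fix $\xi$ such that this forces $\hat T>0$.

Let $\tilde P$ denote the frequencies over all $d$-tuples of distinct times in the recording. We bound three differences.

1. Given the data, $\hat P$ is the empirical law of $N$ independent draws from $\tilde P$. Hoeffding's inequality [23] gives $\Pr(|\hat P-\tilde P|>s)\le Ce^{-2Ns^2}$.
2. Changing one observation changes $\tilde P$ by at most $C/N$. Because $\Pi\ge M^{-2r}$, continuations of the process from two different pasts can be coupled so that they differ at an expected number of at most $C$ times. The Doob martingale of each entry of $\tilde P$ therefore has increments bounded by $C/N$. The Azuma–Hoeffding inequality gives $\Pr(|\tilde P-\mathbb E\tilde P|>s)\le Ce^{-cNs^2}$.
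3. By the same coupling, blocks at times whose smallest gap is $n$ are within $C\gamma^n$ of independent blocks in total variation. For each $n$, such tuples make up a fraction of at most $C/N$. Hence $|\mathbb E\tilde P-P|\le C/N$.

If $Nk^2$ exceeds a large constant, the third difference is at most $\xi k/3$, and the choice $s=\xi k/3$ gives Eq. (12). Otherwise, Eq. (12) holds after enlarging $C_1$.

For the converse, the transition densities and stationary densities of the system and of its mirror image are bounded below and differ by $O(k)$. By the chain rule and the upper bound in Eq. (B1), applied to densities, the Kullback–Leibler divergence between the laws of the two recordings is at most $C_2Nk^2$. By the Bretagnolle–Huber inequality [21], the two error probabilities of any rule add up to at least $\frac12e^{-C_2Nk^2}$. ∎
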